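\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{appthm}{Theorem}
\renewcommand{\theappthm}{A\arabic{appthm}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\FW}{\check{\mathcal F}(W)}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title[Admissibility and the Deligne grading]{Admissibility and the Deligne grading\\ of a variation of mixed Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

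\begin{document}

\begin{abstract}
A graded-polarizable variation of mixed Hodge structure on the punctured disk, with unipotent monodromy, is admissible if and only if the Deligne grading of its weight filtration extends continuously to the canonical extension. Kaplan and Pearlstein proposed this criterion and proved it for unipotent and for split variations. We prove it in general, with sharp lower bounds for the growth of the grading in the non-admissible case. In several variables we show that admissibility is equivalent to local boundedness of the grading, and we determine all of its boundary values.
\end{abstract}

\maketitle

\section{Introduction}

Schmid's orbit theorems \cite{Sc} attach a limiting mixed Hodge structure to every polarized variation of pure Hodge structure on the punctured disk $\Delta^*$ with unipotent monodromy. For a graded-polarizable variation of mixed Hodge structure $\V\to\Delta^*$, with weight filtration $W$ and monodromy logarithm $N$, there need be no such limit. Following Steenbrink and Zucker \cite{SZ}, one calls $\V$ \emph{admissible} when
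\begin{enumerate}
\item the Hodge filtration has a limit $F_\infty$ in the canonical extension $\tilde\V\to\Delta$, with the same graded dimensions along $W$; and
\item $N$ has a weight filtration $M=M(N,W)$ relative to $W$.
\end{enumerate}
The pair $(F_\infty,M)$ is then a mixed Hodge structure.

Kaplan and Pearlstein \cite{KP} proposed to replace (1) and (2) by a single analytic condition. To formulate it, recall that a real mixed Hodge structure $(F,W)$ has a unique bigrading $V=\bigoplus I^{p,q}$, due to Deligne (see \cite[(2.13)]{CKS}), such that
\begin{equation}\label{eq:deligne}
F^p=\bigoplus_{a\ge p}I^{a,b},\qquad W_k=\bigoplus_{a+b\le k}I^{a,b},\qquad
\overline{I^{q,p}}\equiv I^{p,q}\mod\bigoplus_{a<p,\,b<q}I^{a,b}.
\end{equation}
Let $Y_{(F,W)}$ and $P_{(F,W)}$ act on $I^{p,q}$ by $p+q$ and by $p$. Applied to the fibers of $\V$, these give $C^\infty$ endomorphisms $\Y$ and $\PP$. The proposed condition is that $\Y$ extend continuously to $\tilde\V$.

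In \cite{KP} this condition is shown to be equivalent to admissibility when $\Gr^W\V$ is constant. It is also shown there that, when the limiting structures of $\Gr^W\V$ are split over $\R$, the grading $\Y$ has a \emph{real} limit exactly when $\V$ is admissible with split limit. The authors leave open whether the reality assumptions can be removed. Pearlstein \cite[Theorem 4.15]{P2} later proved that admissibility implies the existence of the limit, and computed it, for two further classes: variations with two adjacent weights, and variations with three consecutive weights of which the outer two are of Tate type. We know of no other case of either implication. Our first result settles the question.

\begin{mainthm}\label{thm:I}
Let $\V\to\Delta^*$ be a graded-polarizable variation of real mixed Hodge structure with unipotent monodromy. Then $\V$ is admissible if and only if $\Y$ extends continuously to $\tilde\V$. In that case $\PP$ extends continuously as well, and
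$$
\PP(0)=P_{(F_\infty,M)},\qquad \Y(0)=Y(N,Y_{(F_\infty,M)}).
$$
\end{mainthm}

Here $Y(N,Y')$ is the grading of $W$ that Deligne associates to $N$ and a grading $Y'$ of $M$; it is recalled in the Appendix. By Theorem \ref{thm:I}, all the bundles $I^{p,q}$ of an admissible variation extend continuously. Moreover, the components of $N$ with respect to $\Y(0)$ always satisfy the highest weight conditions found in \cite[Theorem IV]{KP} in the cases treated there.

Much less than continuity is needed to force admissibility. Let $Y(s)$ represent $\Y$ in the standard frame of $\tilde\V$, and put $y=-\frac1{2\pi}\log|s|$.

\begin{mainthm}\label{thm:II}
Let $\V$ be as in Theorem \ref{thm:I}, and let $s\to0$.
\begin{enumerate}
\item[(a)] If $\V$ is admissible, then $Y(s)=\Y(0)+O(y^{-1})$.
\item[(b)] If $F_\infty$ exists and $M$ does not, then $Y(s)=Cy^d+O(y^{d-1})$ for an endomorphism $C\ne0$ and an integer $d\ge1$.
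\item[(c)] If $F_\infty$ does not exist, then $\max_{|s|=\rho}\|Y(s)\|\ge c/\rho$ for some $c>0$ and all small $\rho$.
\end{enumerate}
In particular, $\V$ is admissible if and only if $\|Y(s)\|=o(\log(1/|s|))$.
\end{mainthm}

The value $d=1$ in (b) and the order $1/\rho$ in (c) both occur, so $o$ cannot be replaced by $O$ in the last statement.

In higher dimension the literal analog of Theorem \ref{thm:I} is false, because the limit of $\Y$ at a crossing of the boundary can depend on the direction of approach. The correct statement is the following, where admissibility is understood in the sense of Kashiwara \cite{Ka}.

\begin{mainthm}\label{thm:III}
Let $D$ be a normal crossing divisor in a complex manifold $\bar S$, and let $\V$ be a graded-polarizable variation of real mixed Hodge structure on $S=\bar S-D$ with unipotent local monodromy. The following are equivalent:
\begin{enumerate}
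\item[(a)] $\V$ is admissible with respect to $\bar S$;
\item[(b)] $\Y$ is locally bounded on $\bar S$, as an endomorphism of $\tilde\V$;
\item[(c)] $\Y$ extends continuously to $\tilde\V$ over $\bar S-\operatorname{Sing}D$.
\end{enumerate}
\end{mainthm}

For $x\in D$, let $P_x$ and $Y_x$ be the two gradings of the limiting mixed Hodge structure on $\tilde\V_x$, and let $C_x$ be the open cone spanned by the local monodromy logarithms (see \S6).

\begin{mainthm}\label{thm:IV}
Under the equivalent conditions of Theorem \ref{thm:III}:
\begin{enumerate}
\item[(a)] $\PP$ extends continuously over all of $\bar S$, with value $P_x$ at $x\in D$.
\item[(b)] The set of cluster values of $\Y$ at $x\in D$ is the closure of $\{Y(N,Y_x): N\in C_x\}$.
\item[(c)] The set $Z$ of points at which $\Y$ has no limit depends only on the local system and its weight filtration. Locally, $Z$ is a union of intersections of two or more branches of $D$.
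\end{enumerate}
\end{mainthm}

A different grading of $W$, the real one defined by the $sl_2$-splitting, is known to have limits in a \emph{flat} frame when $\V$ is admissible. This is due to Kato, Nakayama and Usui \cite{KNU} and to Brosnan and Pearlstein \cite[Theorem 2.30]{BP2}. The passage from a flat frame to a frame of $\tilde\V$ is unbounded, and we do not use these results. However, the iterated Deligne gradings in Theorem \ref{thm:ordered} below are modeled on those of \cite{BP2}, and the grouping of variables by order of magnitude is taken from \cite{CDK} and \cite{BP2}.

We now outline the proofs. In the frame of $\tilde\V$, the Hodge filtration and its conjugate become two filtrations that are no longer conjugate. We treat them as independent (\S2), which allows us to rescale by the non-real grading $P$. This rescaling fixes the Hodge filtration and deforms any mixed Hodge structure to a split one. It thus reduces the direct implication to a complex form of a theorem of Deligne on split orbits (\S3 and the Appendix). For the converse we use a differential equation satisfied by the grading along a nilpotent orbit. If the grading converges, the equation shows that $N$ strictly lowers the limit of $P$, and $M$ can be built from this fact and its complex conjugate (\S4). Variations without a limiting Hodge filtration are treated in \S5. In \S6 we iterate the argument of \S3 to obtain Theorems \ref{thm:III} and \ref{thm:IV}.

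\section{Preliminaries}

All variations are real and graded-polarizable. We write $g.X=gXg^{-1}$ for $X\in\End(V)$, and $g.F$ for the translate of a filtration. A grading is a semisimple endomorphism $P$ with integer eigenvalues. Its eigenspaces and eigenprojections are $E_p(P)$ and $\pi_p(P)$, and $\lambda^P=\sum\lambda^p\pi_p(P)$. A grading $Y$ is a grading \emph{of $W$} if $W_k=\bigoplus_{j\le k}E_j(Y)$. These form an affine subspace of $\End(V)$, so a limit of gradings of $W$ is again one.

Let $N$ be nilpotent and preserve $W$. The relative weight filtration $M(N,W)$ is a filtration $M$ with $NM_k\subseteq M_{k-2}$ which induces on each $\Gr^W_k$ the monodromy weight filtration centered at $k$. It is unique if it exists \cite{SZ}.

Represent $\V\to\Delta^*$ by a period map $F(z)$ on the upper half-plane, with $F(z+1)=e^N.F(z)$, $s=e^{2\pi iz}$ and $y=\operatorname{Im}z$. In the standard frame of $\tilde\V$, the Hodge filtration, $\Y$ and $\PP$ are given by
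$$
\psi(s)=e^{-zN}.F(z),\qquad Y(s)=e^{-zN}.Y_{(F(z),W)},\qquad P(s)=e^{-zN}.P_{(F(z),W)}
$$
(cf.\ \cite[Lemma 2.1]{KP}). The map $\psi$ takes values in the manifold $\FW$ of filtrations with the given numbers $\dim F^p\Gr^W_k$, on which the stabilizer $GL(V)^W$ of $W$ acts transitively. Condition (1) of \S1 means that $\psi$ extends holomorphically to $\Delta\to\FW$, and then $F_\infty=\psi(0)$. We use the following known results.
\begin{itemize}
\item (Schmid \cite{Sc}; see \cite{SS} for variations without a lattice.) A pure polarized variation with unipotent monodromy is admissible, and $e^{iyN}.F_\infty$ is a Hodge structure for $y\gg0$.
\item (Deligne \cite[Appendix]{SZ}, extending \cite{Sc}.) If $\V$ is admissible, then $(F_\infty,M)$ is a mixed Hodge structure, each $W_k$ is a substructure, and $N$ is a morphism of type $(-1,-1)$.
\end{itemize}

Let $\HH$ be the set of \emph{complex mixed Hodge structures} on $V$. These are the triples $H=(F,G,W)$ of two decreasing filtrations and an increasing one such that
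$$
\Gr^W_k=F^{p+1}\Gr^W_k\oplus\, G^{k-p}\Gr^W_k\qquad\text{for all }p,k.
$$
The full group $GL(V)$ acts on $\HH$. We say that $H_m$ \emph{converges in $\HH$} if the three filtrations converge in their flag varieties and the limit belongs to $\HH$.

For a bigrading $J=(J^{a,b})$ of $V$, let $P_J$ and $Y_J$ act on $J^{a,b}$ by $a$ and $a+b$, and put
$$
F_J^p=\bigoplus_{a\ge p}J^{a,b},\qquad G_J^q=\bigoplus_{b\ge q}J^{a,b},\qquad (W_J)_k=\bigoplus_{a+b\le k}J^{a,b}.
$$
For a grading $P$, let $U^-(P)$ be the group of all $1+X$ with $X$ a sum of eigenvectors of $\ad P$ with negative eigenvalues. It depends only on the filtration $\bigoplus_{a\le p}E_a(P)$. Define $U^+(P)$ in the same way with positive eigenvalues.

The next lemma restates Deligne's construction \cite[\S1.2]{D1} in the form we need. The auxiliary filtration $\Psi$ appears in \cite{D2} and \cite{FP}.

\begin{lemma}\label{lem:bigrading}
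For $H=(F,G,W)\in\HH$ there is a unique bigrading $I=I(H)$ such that $F=F_I$, $W=W_I$, and $G=u.G_I$ for some $u\in U^-(P_I)$ preserving $W$. It equals $v.J$, where $J$ is any bigrading with $G=G_J$ and $W=W_J$, and $v$ is the unique element of $U^-(P_J)$ with $v.F_J=F$. If $W$ is real and $G=\bar F$, it is the bigrading \eqref{eq:deligne}.
\end{lemma}

\begin{proof}
Two filtrations can always be split simultaneously, so $J$ exists. We have
$$
\Psi_p:=\sum_k G^{k-p}\cap W_k=\bigoplus_{a\le p}J^{a,b}.
$$
This subspace induces $G^{k-p}$ on $\Gr^W_k$. By induction on $k$,
$$
W_k=(F^{p}\cap W_k)\oplus(\Psi_{p-1}\cap W_k).
$$
Hence $v$ exists and is unique: it sends $\xi\in J^{p,q}$ to the only element of $F^p\cap(\xi+\Psi_{p-1})$. The same decomposition shows that $v$ preserves $W$. So $I=v.J$ has the required properties, with $u=v^{-1}$, and
\begin{equation}\label{eq:Ipq}
I^{p,q}=F^p\cap(J^{p,q}+\Psi_{p-1})=F^p\cap\bigl((G^q\cap W_{p+q})+\Psi_{p-1}\bigr).
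\end{equation}
The last expression depends only on $H$. Every $I$ with the required properties arises in this way, from $J=u.I$, and uniqueness follows.

Finally, if $I$ is the bigrading \eqref{eq:deligne}, take $J^{p,q}=\overline{I^{q,p}}$. The congruence in \eqref{eq:deligne} gives $\Psi_p=\bigoplus_{a\le p}I^{a,b}$ and $J^{p,q}+\Psi_{p-1}=I^{p,q}+\Psi_{p-1}$, so $I$ satisfies \eqref{eq:Ipq}.
\end{proof}

We call $P(H)=P_{I(H)}$ and $Y(H)=Y_{I(H)}$ the gradings of $H$. By uniqueness, $I(g.H)=g.I(H)$ for all $g\in GL(V)$. This has two consequences. First, $\lambda^{P(H)}.H$ has the same bigrading as $H$. Second, $P(s)$ and $Y(s)$ are the gradings of
\begin{equation}\label{eq:Hs}
H(s)=e^{-zN}.\bigl(F(z),\overline{F(z)},W\bigr)=\bigl(\psi(s),\,e^{-2iyN}.\overline{\psi(s)},\,W\bigr).
\end{equation}

\begin{lemma}\label{lem:cont}
Suppose that $H_m=(F_m,G_m,W^{(m)})$ converges in $\HH$ to $H=(F,G,W)$. Then $I(H_m)\to I(H)$. Moreover, if $\nu_m\to+\infty$, then $\nu_m^{P(H_m)}.G_m\to G_{I(H)}$.
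\end{lemma}

\begin{proof}
Both assertions are unaffected if we translate the $H_m$ by elements of $GL(V)$ tending to $1$. So assume $W^{(m)}=W$. Put $d_F(E)=\sum_p p\dim\Gr_F^pE$. For every element of $\HH$,
$$
d_F(W_k)+d_G(W_k)=\sum_{j\le k}j\dim\Gr^W_j .
$$
Up to an additive constant, the left side is the sum of the numbers $\dim F^p\cap W_k$ and $\dim G^p\cap W_k$ over a fixed finite range of $p$. Each of these can only jump upward in the limit, so none of them jumps. Thus $G_m^q\cap W_k\to G^q\cap W_k$.

Choose $J$ and $v$ for $H$ as in Lemma \ref{lem:bigrading}, and choose subspaces $J_m^{p,q}\subseteq G_m^q\cap W_{p+q}$ converging to $J^{p,q}$. For large $m$ they form a bigrading, and by a dimension count it splits $G_m$ and $W$. The corresponding elements $v_m$ converge to $v$, so $I(H_m)=v_m.J_m\to I(H)$.

Now $G_m=v_m^{-1}.G_{I(H_m)}$, where $v_m^{-1}\in U^-(P(H_m))$ is bounded. The conjugate of $v_m^{-1}$ by $\nu_m^{P(H_m)}$ therefore tends to $1$, while $\nu_m^{P(H_m)}$ fixes $G_{I(H_m)}$. This gives the second assertion.
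\end{proof}

\section{Admissible Variations}

The direct implication of Theorem \ref{thm:I} follows from a statement of linear algebra. We formulate it so that its conclusion reproduces one of its hypotheses, which will allow us to iterate it in \S6.

\begin{theorem}\label{thm:step}
Fix increasing filtrations $W$ and $M$ of $V$. For each $m\ge1$, let $H'_m=(F_m,G_m,M)$ be an element of $\HH$ whose two gradings preserve $W$, and let $N_m$ be an endomorphism which preserves $W$ and has type $(-1,-1)$ for $I(H'_m)$. Let $\lambda_m,\mu_m\ge1$ and $a_m,b_m\in GL(V)$. Assume that
\begin{enumerate}
\item[(a)] $\lambda_m/\mu_m\to\infty$, and $\mu_m^{P(H'_m)}.H'_m$ converges in $\HH$ to a structure with bigrading $J$;
\item[(b)] $N_m\to N$, and $M=M(N,W)$;
\item[(c)] $\lambda_m^k(a_m-1)\to0$ and $\lambda_m^k(b_m-1)\to0$ for every $k$;
\item[(d)] $H_m=(a_m.F_m,\ b_me^{\lambda_mN_m}.G_m,\ W)$ belongs to $\HH$.
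\end{enumerate}
Then $\lambda_m^{P(H_m)}.H_m$ converges in $\HH$ to a structure with gradings $P_J$ and $Y(N,Y_J)$. In particular,
$$
P(H_m)\to P_J,\qquad Y(H_m)\to Y(N,Y_J).
$$
\end{theorem}

\begin{proof}
Put $P'_m=P(H'_m)$ and $\tau_m=\lambda_m^{P'_m}$. Apply Lemma \ref{lem:cont} to the sequence in (a), with $\nu_m=\lambda_m/\mu_m$. It gives
$$
I(H'_m)\to J,\qquad F_m\to F_J,\qquad \tau_m.G_m\to G_J .
$$
In particular $W_J=M$, the gradings $P_J$ and $Y_J$ preserve $W$, and $N$ has type $(-1,-1)$ for $J$.

The operator $\tau_m$ fixes $F_m$ and $W$, and $\tau_m.(\lambda_mN_m)=N_m$. The norms of $\tau_m^{\pm1}$ are bounded by a constant times a power of $\lambda_m$. So by (c), the conjugates of $a_m$ and $b_m$ by $\tau_m$ tend to $1$. Consequently
$$
K_m:=\tau_ma_m^{-1}.H_m\ \longrightarrow\ K:=(F_J,\,e^N.G_J,\,W).
$$
By Theorem \ref{thm:A2} of the Appendix, $K\in\HH$ and
$$
P(K)=e^{N^+}.P_J,\qquad Y(K)=Y(N,Y_J),
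$$
where $e^{N^+}$ lies in $U^+(P_J)$ and commutes with $Y(K)$. By Lemma \ref{lem:cont}, $P(K_m)\to P(K)$.

The first filtration of $K_m$ is exactly $F_m$, so both $P(K_m)$ and $P'_m$ split $F_m$. Hence
$$
w_m=\sum_p\pi_p(P(K_m))\,\pi_p(P'_m)
$$
lies in $U^+(P'_m)$ and satisfies $w_m.P'_m=P(K_m)$. The formula shows that $w_m\to e^{N^+}$. Since $w_m$ is bounded and lies in $U^+(P_m')$, the element $\epsilon_m=\tau_m^{-1}w_m\tau_m$ tends to $1$. Now
$$
P(H_m)=a_m\tau_m^{-1}.P(K_m)=a_m\epsilon_m.P'_m,
$$
and therefore
$$
\lambda_m^{P(H_m)}.H_m=a_m\epsilon_m\tau_m\epsilon_m^{-1}a_m^{-1}.H_m=a_m\epsilon_mw_m^{-1}.K_m\ \longrightarrow\ e^{-N^+}.K .
$$
The limit has gradings $P_J$ and $Y(N,Y_J)$. The last assertion follows from Lemma \ref{lem:cont}, because $\lambda_m^{P(H_m)}.H_m$ has the same gradings as $H_m$.
\end{proof}

\begin{theorem}\label{thm:direct}
If $\V\to\Delta^*$ is admissible, then as $s\to0$,
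$$
P(s)\to P_{(F_\infty,M)},\qquad Y(s)\to Y(N,Y_{(F_\infty,M)}).
$$
\end{theorem}

\begin{proof}
Write $\psi(s)=a(s).F_\infty$, with $a$ holomorphic near $0$ and $a(0)=1$. By \eqref{eq:Hs},
$$
H(s)=\bigl(a(s).F_\infty,\ b(s)e^{-2iyN}.\bar F_\infty,\ W\bigr),\qquad b(s)=e^{-2iyN}\,\overline{a(s)}\,e^{2iyN}.
$$
Both $a-1$ and $b-1$ decay exponentially in $y$. Given a sequence $s_m\to0$, apply Theorem \ref{thm:step} with $H'_m=(F_\infty,\bar F_\infty,M)$, $\mu_m=1$, $\lambda_m=y_m$ and $N_m=-2iN$. Multiplying $N$ by a non-zero scalar changes neither $M(N,W)$ nor $Y(N,\,\cdot\,)$.
\end{proof}

\begin{remark}
For a pure variation, the convergence of $P(s)$ is a reformulation of the known description of the reduced limit Hodge filtration; see \cite[Lemma 3.12]{CKS} and \cite{HP}.
\end{remark}

\section{Nilpotent Orbits}

In this section we assume only that $F_\infty$ exists. By Schmid's theorem, applied to $\Gr^W\V$, the triple
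$$
H_y=(F_\infty,\ e^{-2iyN}.\bar F_\infty,\ W)
$$
belongs to $\HH$ for $y\gg0$. Let $P_y$ and $Y_y$ be its gradings. We first compare them with those of the variation.

\begin{lemma}\label{lem:compare}
$P_y$ and $Y_y$ are rational functions of $y$. For some integer $\beta$, both $P(s)-P_y$ and $Y(s)-Y_y$ are $O(|s|\,y^\beta)$ as $s\to0$.
\end{lemma}

\begin{proof}
Write $\psi(s)=a(s).F_\infty$, where $a$ is holomorphic near $0$ with values in $GL(V)^W$, and $a(0)=1$. Fix a bigrading $J$ with $G_J=\bar F_\infty$ and $W_J=W$, and put $\Psi_p=\bigoplus_{j\le p}E_j(P_J)$.

Regard $y$ and $s$ as independent variables for the moment, and set $c=e^{-2iyN}\overline{a(s)}$. The right side of \eqref{eq:Hs} is $c.(c^{-1}a(s).F_\infty,\,G_J,\,W)$. Whenever it lies in $\HH$, its bigrading is $cv.J$, where $v\in U^-(P_J)$ is determined by $v.F_J=c^{-1}a(s).F_\infty$. To compute $v$ one inverts the maps
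$$
c^{-1}a(s):F^p_\infty\to V/\Psi_{p-1}.
$$
Let $Q(y,s)$ be the product of their determinants in fixed bases. Since $v$ is unipotent, Cramer's rule shows that both gradings have the form $R(y,s)/Q(y,s)^n$. Here $R$ and $Q$ are polynomials in $y$ whose coefficients are real-analytic near $s=0$.

Setting $s=0$ gives $P_y$ and $Y_y$. The polynomial $Q(y,0)$ is non-zero, hence bounded away from zero for $y\gg0$. The estimate follows on putting $|s|=e^{-2\pi y}$.
\end{proof}

Let $\Gr^W=\bigoplus I^{a,b}$ be the bigrading of the limiting mixed Hodge structure of $\Gr^W\V$, and let $P^{gr}=P_I$. For the rest of this section, types of endomorphisms of $\Gr^W$ refer to this bigrading. The endomorphism $N^{gr}$ induced by $N$ has type $(-1,-1)$. A \emph{splitting} is an isomorphism $\sigma:\Gr^W\to V$ which maps $\Gr^W_k$ into $W_k$ and induces the identity on $\Gr^W$. Splittings correspond bijectively and continuously to gradings of $W$.

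\begin{lemma}\label{lem:ode}
If $Y_y$ is bounded as $y\to\infty$, there is a splitting $\sigma$ such that $\sigma^{-1}N\sigma$ has only components of types $(a,b)$ with $a\le-1$.
\end{lemma}

\begin{proof}
Being rational and bounded, $Y_y$ converges to a grading $Y_\infty$ of $W$, and its derivative $\dot Y_y$ tends to $0$. Let $\sigma_y$ and $\sigma$ be the splittings defined by $Y_y$ and $Y_\infty$. Since $P_y$ commutes with $Y_y$, the operator $\sigma_y^{-1}P_y\sigma_y$ is the one induced by $P_y$ on $\Gr^W$, that is, the analog of $P_y$ for the variation $\Gr^W\V$. This variation is admissible, so by Theorem \ref{thm:direct} and Lemma \ref{lem:compare} the operator converges to $P^{gr}$. Hence
$$
P_y\to P_\infty:=\sigma P^{gr}\sigma^{-1}.
$$

For $y\le\infty$, let $X_y$ be the sum of the components of $N$ with non-negative eigenvalue under $\ad P_y$. We claim that
\begin{equation}\label{eq:ode}
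\dot Y_y=-2i\,[X_y,Y_y].
\end{equation}
By the proof of Lemma \ref{lem:compare}, $I(H_y)=g_y.J$ with $g_y=e^{-2iyN}v_y$ and $v_y\in U^-(P_J)$. Differentiating,
$$
\dot g_yg_y^{-1}=-2iN+g_y.(v_y^{-1}\dot v_y).
$$
The left side preserves $F_\infty$, because $g_y.F_J=F_\infty$ for all $y$. So it involves only non-negative eigenvalues of $\ad P_y$. The last term involves only negative ones. Thus $\dot g_yg_y^{-1}=-2iX_y$, and \eqref{eq:ode} follows since $Y_y=g_y.Y_J$.

Letting $y\to\infty$ in \eqref{eq:ode} gives $[X_\infty,Y_\infty]=0$. The endomorphism induced by $X_\infty$ on $\Gr^W$ is the non-negative part of $N^{gr}$ under $\ad P^{gr}$, which is zero. An endomorphism that commutes with a grading of $W$ and induces zero on $\Gr^W$ vanishes. So $X_\infty=0$, which is the assertion.
\end{proof}

\begin{theorem}\label{thm:converse}
If $Y_y$ is bounded as $y\to\infty$, then $M(N,W)$ exists.
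\end{theorem}

\begin{proof}
Call a splitting $\sigma$ \emph{left} if all types $(a,b)$ occurring in $\sigma^{-1}N\sigma$ have $a\le-1$, and \emph{right} if they all have $b\le-1$. Lemma \ref{lem:ode} provides a left splitting. By \eqref{eq:deligne}, complex conjugation exchanges $\bigoplus_{a\le p}I^{a,b}$ and $\bigoplus_{b\le p}I^{a,b}$. Since $N$ is real, the conjugate of a left splitting is a right splitting. We show that some splitting is both left and right.

Say that an endomorphism of $\Gr^W$ has degree $-k$ if it maps each $\Gr^W_j$ to $\Gr^W_{j-k}$. The decompositions by degree and by type are compatible. Let $\sigma$ be left and $\sigma'$ right, and suppose that for some $k\ge1$
$$
g:=\sigma^{-1}\sigma'=1+\gamma+(\text{terms of degree}<-k),\qquad \deg\gamma=-k.
$$
This always holds with $k=1$. Put $X=\sigma^{-1}N\sigma$ and $X'=\sigma'^{-1}N\sigma'$. The part of degree $-k$ of the identity $Xg=gX'$ reads
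$$
[N^{gr},\gamma]=X'_{-k}-X_{-k}.
$$
The right side has no component of type $(a,b)$ with $a,b\ge0$. Hence $[N^{gr},\gamma^{a,b}]=0$ whenever $a,b\ge1$.

Let $\Theta$ act on $I^{a,b}\cap\Gr^W_j$ by $a+b-j$. It grades the monodromy weight filtration of $N^{gr}$ and satisfies $[\Theta,N^{gr}]=-2N^{gr}$. So it is the neutral element of an $sl_2$-triple with lowering operator $N^{gr}$. The component $\gamma^{a,b}$ has weight $a+b+k$ under $\ad\Theta$, and a lowering operator is injective on vectors of positive weight. Thus $\gamma^{a,b}=0$ for $a,b\ge1$.

We may therefore write $\gamma=\alpha+\alpha'$ in degree $-k$, where $\alpha$ has only types with $a\le0$ and $\alpha'$ has only types with $b\le0$. Then $\sigma(1+\alpha)$ is left, $\sigma'(1-\alpha')$ is right, and for this new pair $g-1$ has only terms of degree $<-k$. After finitely many steps we reach $\sigma=\sigma'$.

For such a splitting, put $M_k=\sigma\bigl(\bigoplus_{a+b\le k}I^{a,b}\bigr)$. Then $NM_k\subseteq M_{k-2}$, and $M$ induces on each $\Gr^W_j$ the monodromy weight filtration centered at $j$. So $M=M(N,W)$. It is real by uniqueness.
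\end{proof}

\section{Irregular Variations}

It remains to consider variations whose Hodge filtration has no limit.

\begin{theorem}\label{thm:irregular}
If $F_\infty$ does not exist, then $\max_{|s|=\rho}\|Y(s)\|\ge c/\rho$ for some $c>0$ and all small $\rho$.
\end{theorem}

\begin{proof}
Choose a subquotient $\W_n/\W_{l-1}$ of the weight filtration of $\V$ which has no limiting Hodge filtration, with $n-l$ minimal. Its grading is induced by $Y(s)$, so we may replace $\V$ by it. By Schmid's theorem, $l<n$.

Fix a grading $Y_0$ of $W$. Use it to identify $V$ with $\Gr^W$ and to write endomorphisms in blocks $X_{ij}:\Gr^W_j\to\Gr^W_i$. Call a matrix function of $s$ \emph{controlled} if, for some $\beta$, its $(l,n)$ block is $O(\|Y(s)\|+y^\beta)$ and all its other blocks are $O(y^\beta)$. By minimality, Lemma \ref{lem:compare} applies to $\W_{n-1}$ and to $\V/\W_l$. Hence $Y(s)$ is controlled.

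Let $\mathfrak n$ be the algebra of strictly upper triangular block matrices, and write $Y(s)=h(s).Y_0$ with $h\in1+\mathfrak n$. The blocks of $h$ are given recursively by
$$
(j-i)h_{ij}=Y_{ij}+\sum_{i<k<j}Y_{ik}h_{kj}\qquad(i<j).
$$
No $(l,n)$ block occurs in the sum, so $h$ is controlled.

Since $Y(s)$ preserves $\psi(s)$, we have $\psi(s)=h(s).\psi^{gr}(s)$, where $\psi^{gr}$ is the filtration induced on $\Gr^W$. By Schmid's theorem, $\psi^{gr}(s)=g(s).F_0$ with $F_0=\psi^{gr}(0)$ and with $g$ block diagonal, invertible and holomorphic near $0$. Then $h'=g^{-1}hg$ is controlled, and $g^{-1}.\psi=h'.F_0$.

Choose a block diagonal grading $P_0$ that splits $F_0$. Write $\mathfrak n=\mathfrak n^{<0}\oplus\mathfrak n^{\ge0}$ according to the eigenvalues of $\ad P_0$. The recursion
$$
v_{ij}+f_{ij}=h'_{ij}-\sum_{i<k<j}v_{ik}f_{kj}\qquad(i<j)
$$
defines a factorization $h'=vf$ with $v\in1+\mathfrak n^{<0}$ and $f\in1+\mathfrak n^{\ge0}$, and shows that both factors are controlled. As $f$ fixes $F_0$,
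$$
\psi(s)=g(s)v(s).F_0 .
$$
The map $u\mapsto u.F_0$ is an open holomorphic embedding of $U^-(P_0)$ in the flag variety, so $v$ is holomorphic on a punctured disk. Its singularity is not removable, for otherwise $\psi$ would extend to a map into $\FW$. Thus $v$ has a non-zero Laurent coefficient of negative index, and Cauchy's estimate gives $\max_{|s|=\rho}\|v(s)\|\ge c'/\rho$. Since $\|v(s)\|=O(\|Y(s)\|+y^\beta)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:I} and \ref{thm:II}]
Suppose that $F_\infty$ exists. By Lemma \ref{lem:compare}, $Y(s)$ differs from the rational function $Y_y$ by an exponentially small term. If $M$ exists, Theorem \ref{thm:direct} shows that $Y_y$ is regular at $y=\infty$, which gives \ref{thm:II}(a). If $M$ does not exist, Theorem \ref{thm:converse} shows that $Y_y$ has a pole there, which gives \ref{thm:II}(b). Part (c) is Theorem \ref{thm:irregular}. Theorem \ref{thm:I} follows from Theorem \ref{thm:direct} together with \ref{thm:II}(b) and \ref{thm:II}(c).
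\end{proof}

\begin{examples}
(i) Let $V$ have basis $e,h,\bar h$, where $e$ is real of weight $0$ and $h,\bar h$ span $W_{-1}$, with $W_{-2}=0$. Put $F^1=0$, $F^0=\langle e,h\rangle$, $F^{-1}=V$, $Ne=h+\bar h$ and $Nh=N\bar h=0$. For the variation $e^{zN}.F$, the kernel of $Y(s)$ is spanned by $e-2iyh$. This is case (b) of Theorem \ref{thm:II} with $d=1$.

(ii) Let $e,f$ be real vectors of weights $0$ and $-2$, with $N=0$, $F^1=0$, $F^0=\langle e+f/s\rangle$ and $F^{-1}=V$. Then $Y(s)e=2f/s$, so the order of growth in (c) is attained.
\end{examples}

\begin{remark}
Suppose that the monodromy is only quasi-unipotent, as it is for every integral variation. Admissibility is then tested on a finite cover. By Theorem \ref{thm:I}, it is equivalent to the convergence of $e^{-zN}.Y_{(F(z),W)}$ as $\operatorname{Im}z\to\infty$, where $N$ is the logarithm of the unipotent part of the monodromy.
\end{remark}

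\section{Several Variables}

Let $\V$, $S$ and $\bar S$ be as in Theorem \ref{thm:III}. By definition \cite{Ka}, $\V$ is admissible with respect to $\bar S$ if $f^*\V$ is admissible for every holomorphic map $f:\Delta\to\bar S$ with $f(\Delta^*)\subseteq S$.

The questions are local, so let $\bar S=\Delta^n$ and $D=\{s_1\cdots s_r=0\}$. For $j\le r$ write $s_j=e^{2\pi iz_j}$ and $y_j=\operatorname{Im}z_j$, and let $N_j$ be the monodromy logarithm. In the standard frame of $\tilde\V$ the Hodge filtration is $\psi(s)=e^{-\sum z_jN_j}.F(z)$. For $A\subseteq\{1,\dots,r\}$ put $C(A)=\sum_{j\in A}\R_{>0}N_j$. We use three results of Kashiwara \cite{Ka}; the first two are also recalled in \cite[\S2]{BP2}.
\begin{enumerate}
\item[(K1)] If $\V$ is admissible, $\psi$ extends holomorphically to $\Delta^n$.
\item[(K2)] If $\V$ is admissible, $M(A):=M(N,W)$ exists and is the same for all $N\in C(A)$. Moreover $M(N,M(A))=M(A\cup B)$ for $N\in C(B)$. Here $M(\emptyset)=W$.
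\item[(K3)] A variation which is admissible with respect to the complement in $\bar S$ of a closed analytic subset of codimension at least two is admissible with respect to $\bar S$ \cite[Theorem 4.5.2]{Ka}.
\end{enumerate}

Assume until the end of the proof of Theorem \ref{thm:ordered} that $\V$ is admissible. By the uniqueness of relative weight filtrations, every $N_j$ preserves every $M(A)$. For $s\in\Delta^n$, put $A(s)=\{j\le r:s_j=0\}$ and
$$
E(s)=\exp\Bigl(-2i\sum_{j\le r,\ j\notin A(s)}y_jN_j\Bigr),\qquad
H(s)=\bigl(\psi(s),\ E(s).\overline{\psi(s)},\ M(A(s))\bigr).
$$

\begin{lemma}\label{lem:strata}
For every $s\in\Delta^n$, the triple $H(s)$ lies in $\HH$. Each $N_j$ with $j\in A(s)$ has type $(-1,-1)$ for it, and its gradings preserve $M(A)$ for all $A\subseteq A(s)$.
\end{lemma}

\begin{proof}
For $s\in S$ this is clear, as in \eqref{eq:Hs}. Otherwise choose positive integers $k_j$ for $j\in A(s)$. Pull $\V$ back to the disk with parameter $t$ on which the $j$-th coordinate is $t^{k_j}$ for $j\in A(s)$ and the other coordinates are those of $s$. The pullback is admissible, with monodromy logarithm $\sum k_jN_j$. Its limiting mixed Hodge structure is the translate of $H(s)$ by $\exp(\sum_{j\le r,\,j\notin A(s)}z_jN_j)$.

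Hence $H(s)\in\HH$, its gradings preserve $W$, and $\sum k_jN_j$ has type $(-1,-1)$. Varying the $k_j$ shows that each $N_j$ with $j\in A(s)$ has this type. The operators $\lambda^{P(H(s))}$ and $\lambda^{Y(H(s))}$ thus preserve $W$ and rescale $\sum_{j\in A}N_j$. By uniqueness, they preserve $M(A)$.
\end{proof}

For $s\in S$, the gradings of $H(s)$ represent $\PP$ and $\Y$. For $x\in D$, the triple $H(x)$ is the limiting mixed Hodge structure on $\tilde\V_x$, and the notation of \S1 means
$$
P_x=P(H(x)),\qquad Y_x=Y(H(x)),\qquad C_x=C(A(x)).
$$

Call a sequence $s(m)\to x$ in $\Delta^n$ \emph{ordered} if $A=A(s(m))$ is independent of $m$ and the ratios $y_i/y_j$ converge in $[0,\infty]$ for all $i,j\in A(x)-A$. Every convergent sequence has an ordered subsequence. An ordered sequence determines a partition of $A(x)-A$ into blocks $B_1,\dots,B_d$ of comparable variables. We number them so that, with $\lambda_e=\max_{j\in B_e}y_j$ and $\lambda_{d+1}=1$,
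$$
\lambda_e/\lambda_{e+1}\to\infty,\qquad \lambda_e^{-1}\sum_{j\in B_e}y_jN_j\to N^{(e)}\in C(B_e)\qquad(1\le e\le d).
$$

\begin{theorem}\label{thm:ordered}
Along an ordered sequence, $\lambda_1^{P(H(s(m)))}.H(s(m))$ converges in $\HH$. The gradings of the limit, which are also the limits of the gradings of $H(s(m))$, are
$$
P_x\qquad\text{and}\qquad Y\bigl(N^{(1)},Y(N^{(2)},\dots,Y(N^{(d)},Y_x)\cdots)\bigr).
$$
Here $Y(N^{(e)},\,\cdot\,)$ is formed as a grading of $M(A\cup B_1\cup\dots\cup B_{e-1})$.
\end{theorem}

\begin{proof}
We use induction on $d$. If $d=0$, then $\lambda_1=1$ and $H(s(m))\to H(x)$, so Lemma \ref{lem:cont} applies.

Let $d\ge1$, and let $s'(m)$ be obtained from $s(m)$ by setting the coordinates in $B_1$ equal to zero. This is an ordered sequence with blocks $B_2,\dots,B_d$, and $|s(m)-s'(m)|=O(e^{-c\lambda_1})$ for some $c>0$. By (K1) we can write $\psi(s)=g(s).\psi(x)$, with $g$ holomorphic and invertible near $x$. Apply Theorem \ref{thm:step} with $M(A)$ and $M(A\cup B_1)$ in place of $W$ and $M$, with $\lambda_1$ and $\lambda_2$ in place of $\lambda_m$ and $\mu_m$, and with
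\begin{gather*}
H'_m=H(s'(m)),\qquad N_m=-2i\lambda_1^{-1}\sum_{j\in B_1}y_jN_j,\\
a_m=g(s(m))\,g(s'(m))^{-1},\qquad b_m=E(s(m))\,\bar a_m\,E(s(m))^{-1}.
\end{gather*}
Then $H_m=H(s(m))$. The conditions on $H'_m$ and $N_m$, as well as hypothesis (d), follow from Lemma \ref{lem:strata}. Hypothesis (a) is the induction hypothesis, and (b) follows from (K2). Finally (c) holds because $a_m-1=O(e^{-c\lambda_1})$, while $E(s(m))^{\pm1}$ grows at most polynomially in $\lambda_1$. The conclusion of Theorem \ref{thm:step} is the assertion for $d$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:III}]
Assume (a). By Theorem \ref{thm:ordered}, every sequence in $S$ converging to a point $x\in D$ has a subsequence along which $\Y$ converges. This gives (b). If $A(x)=\{j\}$, the limit is always $Y(N_j,Y_x)$, which gives (c).

For unipotent monodromy, the canonical extension commutes with pullback by the maps $f:\Delta\to\bar S$ used to test admissibility. So (b) implies (a), by Theorem \ref{thm:II}. In the same way, (c) implies admissibility with respect to $\bar S-\operatorname{Sing}D$, and then (a) follows from (K3).
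\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IV}]
Part (a) is immediate from Theorem \ref{thm:ordered}.

For (b), let $\eta=(\eta_j)_{j\in A(x)}$ have positive entries, and put $N(\eta)=\sum\eta_jN_j$. Let $s[\eta]\in S$ be the point with $s_j=e^{-2\pi\eta_j}$ for $j\in A(x)$ and $s_j=x_j$ otherwise. Theorem \ref{thm:ordered} with $d=1$ gives
\begin{equation}\label{eq:ray}
\lim_{t\to\infty}\Y(s[t\eta])=Y(N(\eta),Y_x).
\end{equation}
So the set of cluster values, which is closed, contains the closure in (b).

Conversely, every cluster value is the limit of $\Y$ along an ordered sequence in $S$. Let $\eta(m)=(y_j)_{j\in A(x)}$ along this sequence. By \eqref{eq:ray} we can choose $t_m\ge1$ such that
$$
\Y(s[t_m\eta(m)])-Y(N(\eta(m)),Y_x)\to0 .
$$
The sequence $s[t_m\eta(m)]$ is ordered, with the same blocks and the same $N^{(e)}$ as the original one. By Theorem \ref{thm:ordered}, $\Y$ has the same limit along both. The cluster value is therefore $\lim Y(N(\eta(m)),Y_x)$, and (b) follows.

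For (c), call a grading $Y'$ of $M(A)$ \emph{adapted} if it preserves $W$ and $[Y',N_j]=-2N_j$ for all $j\in A$. By Lemma \ref{lem:strata}, $Y_x$ is adapted when $A(x)=A$. If $Y'$ and $Y''$ are both adapted, then $g=\sum_k\pi_k(Y'')\pi_k(Y')$ induces the identity on $\Gr^{M(A)}$, preserves $W$, commutes with the $N_j$ for $j\in A$, and satisfies $g.Y'=Y''$. Hence $Y(N,Y'')=g.Y(N,Y')$ for all $N\in C(A)$. The condition
\begin{equation}\label{eq:good}
Y(N,Y')\ \text{ is independent of }\ N\in C(A)
\end{equation}
therefore does not depend on the adapted grading $Y'$. It depends only on $W$ and the $N_j$ with $j\in A$. By (b) and the local boundedness of $\Y$, a point $x\in D$ lies outside $Z$ exactly when \eqref{eq:good} holds for $A(x)$.

Condition \eqref{eq:good} holds when $A$ has one element. It remains to show that it passes from $A(x)$ to each non-empty proper subset $A$. Choose $N'\in C(A(x)-A)$, and let $Y'=Y(N',Y_x)$, formed as a grading of $M(A)$. By Theorem \ref{thm:ordered}, $Y'$ is a limit of gradings $Y(H(s))$ with $A(s)=A$, so it is adapted. By the same theorem with $d=2$, each $Y(N,Y')$ with $N\in C(A)$ is a cluster value of $\Y$ at $x$. If $x\notin Z$, these values all coincide.
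\end{proof}

\begin{examples}
(i) If $\Gr^W\V$ has trivial local monodromy, then $M(A)=W$ and $Y(N,Y_x)=Y_x$. So $Z$ is empty, and for such variations admissibility is equivalent to the continuous extension of $\Y$ in every dimension.

(ii) The set $Z$ need not be empty. Let $V$ have a real basis $e,h_0,h_1$, with $W_0=V$, $W_{-1}=\langle h_0,h_1\rangle$ and $W_{-2}=0$. Put $F^1=0$, $F^0=\langle e,h_0\rangle$, $F^{-1}=V$, and
$$
N_1e=N_1h_0=N_2h_0=h_1,\qquad N_2e=N_1h_1=N_2h_1=0 .
$$
For the variation $e^{z_1N_1+z_2N_2}.F$, the kernel of $\Y$ is spanned by
$$
e-\frac{y_1}{y_1+y_2}\,h_0 .
$$
So $\Y$ is bounded and the variation is admissible, but $\Y$ has no limit at the origin. This dependence on the direction of approach is familiar for normal functions; cf.\ \cite[\S3]{BP1}.
\end{examples}

\section*{Appendix. Deligne's Grading and Split Orbits}

The first theorem below is due to Deligne. It is stated in \cite[Appendix, Theorem 1]{KP} and proved in \cite[\S4]{P1}.

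\begin{appthm}\label{thm:A1}
Let $N$ be a nilpotent endomorphism of a finite-dimensional complex vector space, preserving a filtration $W$, such that $M(N,W)$ exists. Let $Y'$ be a grading of $M(N,W)$ which preserves $W$ and satisfies $[Y',N]=-2N$. Then exactly one grading $Y=Y(N,Y')$ of $W$ commutes with $Y'$ and satisfies
$$
(\ad N_0)^{k-1}N_{-k}=0\qquad(k\ge1),
$$
where $N_{-k}$ is the component of $N$ with eigenvalue $-k$ under $\ad Y$.
\end{appthm}

By uniqueness, $Y(cN,Y')=Y(N,Y')$ for $c\in\C^*$, and the construction is equivariant under $GL(V)^W$. By the definition of $M(N,W)$, the elements $N_0$ and $\Theta=Y'-Y$ belong to a unique $sl_2$-triple $(N_0,\Theta,N^+)$, and this triple commutes with $Y$. The component $N_{-k}$ has weight $k-2$ under $\ad\Theta$. So the condition in the theorem says that $N_{-1}=0$ and that $[N^+,N_{-k}]=0$ for $k\ge2$.

The second theorem is a version, for complex mixed Hodge structures, of Deligne's formula for split orbits \cite[Appendix, Theorem 2]{KP}. The proof adapts the one given there, and also keeps track of $P$.

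\begin{appthm}\label{thm:A2}
Let $J$ be a bigrading such that $P_J$ and $Y_J$ preserve $W$. Let $N$ preserve $W$ and have type $(-1,-1)$ for $J$, and assume that $W_J=M(N,W)$. Put $Y=Y(N,Y_J)$. Then $N^+$ has type $(1,1)$ for $J$, the triple $K=(F_J,\,e^N.G_J,\,W)$ belongs to $\HH$, and
$$
P(K)=e^{N^+}.P_J,\qquad Y(K)=Y .
$$
\end{appthm}

\begin{proof}
The operators $\lambda^{P_J}$ preserve $W$, fix $Y_J$ and rescale $N$, so they fix $Y$. Thus $Y$ and $\Theta$ have type $(0,0)$ and each $N_{-k}$ has type $(-1,-1)$. By uniqueness of the triple, $N^+$ has type $(1,1)$. Define a bigrading $L$ by
$$
L^{p,q}=E_p(P_J)\cap E_{p+q}(Y),
$$
so that $P_L=P_J$, $Y_L=Y$, $F_L=F_J$ and $W_L=W$.

The Weyl element $w=e^{-N^+}e^{N_0}e^{-N^+}$ sends $\Theta$ to $-\Theta$. It fixes $Y$ and $2P_J-\Theta$, since these commute with the triple. Hence $w.(Y_J-P_J)=Y-P_J$, and so $w.G_J=G_L$. As $N^+$ preserves $G_J$, we obtain $e^{N_0}.G_J=e^{N^+}.G_L$. Since $N^+$ also preserves $F_J$ and $W$,
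$$
e^{-N^+}.K=(F_L,\ u.G_L,\ W_L),\qquad u=e^{-N^+}\bigl(e^Ne^{-N_0}\bigr)e^{N^+}.
$$

Let $\mathcal A$ be the associative algebra without unit generated by the elements $(\ad N_0)^jN_{-k}$, for $j\ge0$ and $k\ge2$. These have negative eigenvalues under both $\ad P_J$ and $\ad Y$. Because the $N_{-k}$ are highest weight vectors, $\mathcal A$ is stable under $\ad N^+$. The polynomial $f(t)=e^{tN}e^{-tN_0}$ satisfies
$$
f(0)=1,\qquad f'(t)=f(t)\,e^{t\ad N_0}(N-N_0),
$$
so its non-constant coefficients lie in $\mathcal A$. It follows that $u\in1+\mathcal A$.

Thus $u$ lies in $U^-(P_L)$, preserves $W$ and acts trivially on $\Gr^W$. Therefore $e^{-N^+}.K$ belongs to $\HH$, and by Lemma \ref{lem:bigrading} its bigrading is $L$. Translating by $e^{N^+}$, which commutes with $Y$, gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP1} P. Brosnan and G. Pearlstein, \emph{The zero locus of an admissible normal function}, Ann. of Math. \textbf{170} (2009), 883--897.

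\bibitem{BP2} P. Brosnan and G. Pearlstein, \emph{On the algebraicity of the zero locus of an admissible normal function}, Compositio Math. \textbf{149} (2013), 1913--1962.

\bibitem{CDK} E. Cattani, P. Deligne and A. Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem{CKS} E. Cattani, A. Kaplan and W. Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. \textbf{123} (1986), 457--535.

\bibitem{D1} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{D2} P. Deligne, \emph{Local behavior of Hodge structures at infinity}, Mirror Symmetry II, Amer. Math. Soc., 1997, 683--699.

\bibitem{FP} J. Fernandez and G. Pearlstein, \emph{Opposite filtrations, variations of Hodge structure, and Frobenius modules}, arXiv:math/0301342.

\bibitem{HP} T. Hayama and G. Pearlstein, \emph{Asymptotics of degenerations of mixed Hodge structures}, Adv. Math. \textbf{273} (2015), 380--420.

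\bibitem{KP} A. Kaplan and G. Pearlstein, \emph{Singularities of variations of mixed Hodge structure}, Asian J. Math. \textbf{7} (2003), 307--336; arXiv:math/0007040.

\bibitem{Ka} M. Kashiwara, \emph{A study of variation of mixed Hodge structure}, Publ. Res. Inst. Math. Sci. \textbf{22} (1986), 991--1024.

\bibitem{KNU} K. Kato, C. Nakayama and S. Usui, \emph{$SL(2)$-orbit theorem for degeneration of mixed Hodge structure}, J. Algebraic Geom. \textbf{17} (2008), 401--479.

\bibitem{P1} G. Pearlstein, \emph{Degenerations of mixed Hodge structure}, Duke Math. J. \textbf{110} (2001), 217--251.

\bibitem{P2} G. Pearlstein, \emph{$SL_2$-orbits and degenerations of mixed Hodge structure}, J. Differential Geom. \textbf{74} (2006), 1--67; arXiv:math/0309439.

\bibitem{SS} C. Sabbah and C. Schnell, \emph{Degenerating complex variations of Hodge structure in dimension one}, arXiv:2206.08166.

\bibitem{Sc} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

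\bibitem{SZ} J. Steenbrink and S. Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. \textbf{80} (1985), 489--542.

\end{thebibliography}

\end{document}
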